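# Instability of wavy transverse dunes of arbitrary amplitude under unidirectional wind

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady shapes of the dune skeleton model are analysed in the limit of closely spaced cross sections, with no restriction on amplitude. Wavy transverse dunes and barchans are determined uniquely by their extreme heights and exist under an explicit condition. Every wavy dune is proved unstable to perturbations of twice its wavelength. If the downwind diffusion coefficient is at most three times the upwind one, it is unstable even at its own wavelength. In this range, the stable wavy phase found in earlier studies does not survive refinement of the model.

---

A wind of fixed direction organizes sand into transverse ridges or, where sand is scarce, into barchans [1]. An isolated ridge breaks into barchans in water tanks [2] and in simulations [3], and linear theories describe the onset of this process [3,4]. Whether a sinuous ridge can persist between the two shapes is a question about finite amplitudes. Niiya, Awazu and Nishimori addressed it with the *dune skeleton model* (DS model) [5–7]. Keeping two cross sections, they found numerically a stable wavy phase bounded by a pitchfork and a Hopf bifurcation [6]. Stable wavy dunes also appeared in their simulations with 1000 cross sections [5,7]. Guignier *et al.* developed the continuum crest-line description, derived barchan solutions and analysed the linear stability of the straight dune [8]. To our knowledge, no stability theorem covers wavy dunes of arbitrary amplitude. Here we prove one. Its closest mathematical precedent is the work of Laugesen and Pugh on thin films [9], which relies on a self-adjoint structure that is not available here.

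The DS model consists of $N$ triangular cross sections at spacing $\Delta w$, with crest positions $x_i$ and heights $h_i$. Its geometrical constants $A,B,C$ satisfy $B+C=1$. The overcrest flux is $q$, and the trapping efficiency is $T(h)=h/(1+h)$. The field is laterally periodic, and escaped sand returns as a uniform influx $f^{in}=q(1-\langle T\rangle)$. Angle brackets or an overbar denote a lateral mean. In terms of the two feet $a_i=x_i-Bh_i/A$ and $b_i=x_i+Ch_i/A$, Eqs. (1) and (2) of Ref. [6] read exactly

$$
\begin{aligned}
h_i\frac{da_i}{dt}&=q\langle T\rangle+\frac{D_u}{\Delta w^2}\sum_{j=i\pm1}m^u_{ij}(a_j-a_i),\\
h_i\frac{db_i}{dt}&=qT(h_i)+\frac{D_d}{\Delta w^2}\sum_{j=i\pm1}m^d_{ij}(b_j-b_i).
\end{aligned}\tag{1}
$$

Here $D_u$ and $D_d$ are the upwind and downwind diffusion coefficients. The overlap is $m^u_{ij}=\frac12(h_i+h_j-\frac AB|x_j-x_i|)$, and $m^d_{ij}$ has $C$ in place of $B$.

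Let $\Delta w\to0$, and multiply $a,b$ by $A$, time by $Aq$, and the lateral coordinate $y$ by $\sqrt{Aq/D_d}$. This gives the crest-line equations

$$
ha_t=\langle T\rangle+\rho^{-1}(ha_y)_y,\qquad hb_t=T+(hb_y)_y,\qquad h=b-a,\tag{2}
$$

with the single parameter $\rho=D_d/D_u$.

A *wavy dune* is a periodic solution with $a_t=b_t=c$ constant and $h$ positive and nonconstant. Its least period is $\ell$, its extreme heights are $h_-<h_+$, and the field contains $n$ periods. A *barchan* is a steadily migrating solution on a bounded interval, with $h$, $ha_y$ and $hb_y$ vanishing at the tips and means taken over that interval. As in Ref. [6], *unstable* means that the linearization has an eigenvalue with positive real part. The results are as follows.

**I)** For $0\le h_-<h_+$, a steady dune with these extreme heights exists if and only if

$$
\rho>\frac{\int_{h_-}^{h_+}(h_+-h)\,h\,T\,dh}{\int_{h_-}^{h_+}(h_+-h)\,h\,dh}.\tag{3}
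$$

It is unique up to translations, and is a barchan when $h_-=0$. The condition always holds for $\rho\ge1$.

**II)** For every $\rho$, every wavy dune has a positive eigenvalue with an eigenfunction of period $2\ell$. It is unstable for all even $n$ and all sufficiently large odd $n$. This holds for any smooth $T$.

**III)** If $\rho\le3$ or $h_-^2\ge h_+$, the wavy dune has a positive eigenvalue with an eigenfunction of period $\ell$. It is then unstable for every $n$.

**IV)** Fix $q,D_u,D_d$ with $\rho\le3$, the width $N\Delta w$, and $\varepsilon>0$. For all sufficiently large $N$, every steadily migrating state of (1) satisfying

$$
0<h_i\le1/\varepsilon,\qquad m^u_{ij},m^d_{ij}\ge\varepsilon,\qquad \max h_i-\min h_i\ge\varepsilon
$$

is unstable. Where $x_i=x_{i+1}$, either one-sided derivative may be used in the Jacobian.

First, we prove I). For $s=h^2/2$, the steady form of (2) gives

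$$
s_{yy}+T+kh=\mu,\qquad k=(\rho-1)c,\qquad \mu=\bar T+k\bar h.\tag{4}
$$

Averaging (2) gives $c=\bar T/\bar h$, so that

$$
\rho=\varrho:=1+k\bar h/\bar T.\tag{5}
$$

Conversely, a closed orbit of (4) that satisfies (5) determines one dune. With the trough at $y=0$, set $hb_y=\int_0^y(ch-T)\,dy$, which is odd and periodic. Any other integration constant would violate periodicity or the tip condition.

From now on a prime means $d/ds$, and $\hat\phi$ is the uniform mean of $\phi$ over $[s_-,s_+]$. Put $P=h_++h_-$ and $r=h_+h_-/P$. The first integral of (4) is $s_y^2/2=W=W_T+kW_1$, where

$$
\begin{gathered}
W_T=\int_{s_-}^s(\hat T-T)\,ds,\qquad \hat h=\tfrac23(P-r),\\
W_1=\int_{s_-}^s(\hat h-h)\,ds=\tfrac13(h-h_-)(h_+-h)(h+r).
\end{gathered}\tag{6}
$$

Lateral means are means with weight $W^{-1/2}ds$.

We use an elementary *ratio rule*. Suppose that $\psi^{(j)}\neq0$ and that $\phi^{(j)}/\psi^{(j)}$ has negative derivative. Then the ratio $\kappa$ of the $j$th divided differences of $\phi$ and $\psi$ has negative derivative in each node. Indeed, if that derivative vanished, $\phi-\kappa\psi$ would agree with a polynomial of degree less than $j$ at $j+2$ points. By Rolle's theorem, $\phi^{(j)}-\kappa\psi^{(j)}$ would have two zeros counted with multiplicity, which is impossible. The sign can therefore be read off at coincident nodes.

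Since $W_T''/W_1''=T_h$, the ratio $W_T/W_1$ decreases strictly. This extends to $h_-=0$ by continuity and analyticity. A closed orbit therefore exists exactly when $k>-k_*$, where

$$
k_*=\frac{W_T}{W_1}\bigg|_{s_+}=\frac1{1+h_+}\,\frac{\int(h_+-h)T\,dh}{\int(h_+-h)h\,dh}.\tag{7}
$$

On every such orbit, $W_1/W$ increases with $s$.

At fixed $h_\pm$, with $\theta=kW_1/W$,

$$
k\,\partial_k\ln|\varrho-1|=1-\frac12\left(\frac{\langle h\theta\rangle}{\bar h}-\frac{\langle T\theta\rangle}{\bar T}\right).
$$

For $k>0$ this is positive because $0<\theta<1$. For $k<0$ it is positive because $\theta$ decreases while $h/T$ increases. Hence $\partial_k\varrho>0$, the case $k=0$ being immediate. As $k\to\infty$, $\varrho\to\infty$. As $k\downarrow-k_*$, the zero of $W$ at $s_+$ becomes multiple and the weight concentrates there, so $\varrho\to1-k_*(1+h_+)$. This limit is the right side of (3), which proves I).

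Next, we reduce the stability problem to a scalar one. Perturb $(a,b)$ by $e^{\lambda t}(\alpha,\beta)$, and define

$$
\eta=\beta-\alpha,\quad \sigma=h\eta,\quad V=\frac{k+T_h}{h},\quad \mathcal L=\partial_y^2+V,\quad \gamma[\sigma]=\frac{\langle(T_h-c)\eta\rangle}{\bar h}.
$$

Let $\Pi$ subtract the mean, and write $\beta=\tilde\beta+\gamma/\lambda$. For $\lambda\ne0$, the linearization of (2) is equivalent to

$$
\begin{aligned}
\lambda[\rho\sigma-(\rho-1)h\tilde\beta]&=\mathcal A\sigma:=\Pi\big(\mathcal L\sigma+(\rho-1)\gamma[\sigma]h\big),\\
\lambda h\tilde\beta&=(h\tilde\beta_y)_y+\big\{(T_h-c)\eta+(\eta b_y)_y-\gamma[\sigma]h\big\},
\end{aligned}\tag{8}
$$

on the space $\langle\sigma\rangle=\langle h\tilde\beta\rangle=0$. These perturbations conserve sand.

*If $\mathcal A$ is invertible in a reflection-symmetry class and has an odd number of positive eigenvalues there, then (8) has a positive eigenvalue.* Eigenvalues are counted with algebraic multiplicity.

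To prove this, multiply the braces in (8) by $\epsilon\in[0,1]$. In the variables $(\tilde\beta-\eta,\tilde\beta)$, the generator is $\mathrm{diag}(\rho^{-1},1)\partial_y^2$ plus lower-order terms. Its eigenvalues in the closed right half plane are thus finite in number and uniformly bounded. At $\lambda=0$, the first equation forces $\sigma=0$, and the second then forces $\tilde\beta=0$. No eigenvalue crosses zero, and nonreal eigenvalues occur in pairs, so the parity of the number of positive eigenvalues is independent of $\epsilon$. At $\epsilon=0$ the system is triangular, and its positive eigenvalues are those of $\mathcal A/\rho$.

For II), take perturbations that are even about the trough and odd about the summit. They change sign under $y\to y+\ell$, so all means vanish and $\mathcal A=\mathcal L$. On $(0,\ell/2)$ we have $s_y>0$ and $\mathcal Ls_y=0$, so the largest Dirichlet eigenvalue of $\mathcal L$ is zero. By strict Sturm interlacing, a Neumann condition at one end gives exactly one positive eigenvalue and no zero eigenvalue. The criterion applies.

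For odd $n$, use the Bloch multiplier $e^{i\pi(n-1)/n}$. It tends to $-1$, and isolated eigenvalues depend continuously on it. The form of $T$ was not used, so II) follows.

For III), we need to know how the orbit responds to changes of its parameters. Put $\tau=T_h-hT_{hh}=(1+3h)/(1+h)^3$, a decreasing function. Jensen's inequality in (7) gives

$$
k_*\le\frac1{(1+h_+)\,[1+(h_++2h_-)/3]}\le\tau(h_+).\tag{9}
$$

On every orbit, therefore, $V'=-(k+\tau)/h^3<0$ and $V''>0$. Write $u=s-s_-$, $v=s_+-s$ and $W=uvR$. Since $R$ is a second divided difference of $-W$ and $-W''=V$, we have $R>0$, $R'<0$ and $R''>0$.

A variation $\delta W=U$ changes $\ell\langle\phi\rangle$ by $\ell I[\phi U]$, where

$$
I[\phi]=-\frac{\mathrm{f.p.}\int\phi\,W^{-3/2}ds}{2\int W^{-1/2}ds}.
$$

The Hadamard finite part arises by differentiating a contour integral around $[s_-,s_+]$. It can be integrated by parts without boundary terms. If $\phi$ vanishes at both ends, then $I[\phi]=-\frac12\langle\phi/W\rangle$. With $F=R^{-3/2}$ and $d\omega=ds/\sqrt{uv}$, integration by parts gives

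$$
I[u\phi]=C_0\int(F\phi)'u\,d\omega,\qquad I[v\phi]=-C_0\int(F\phi)'v\,d\omega,\qquad C_0>0.\tag{10}
$$

We claim that

$$
U\text{ concave},\quad U>0\text{ on }(s_-,s_+),\quad I[U]=0\quad\Longrightarrow\quad I[sU]>0.\tag{11}
$$

Put $G=FU$. By (10), $\int G'(u-v)\,d\omega=0$, and $I[sU]$ has the sign of the $\omega$-mean $M$ of $G'$. Wherever $G'\le0$,

$$
G''\le U(F''-2F'^2/F)=-UF^2(R^{3/2})''<0.
$$

If $M\le0$, then $G'-M$ changes sign exactly once, from positive to negative. Since $u-v$ increases and has zero $\omega$-mean, this gives $\int G'(u-v)\,d\omega<0$. The contradiction proves (11).

By (10), $I[u]>0>I[v]$. The linear function $U_*=I[u]v-I[v]u$ is therefore positive and satisfies $I[U_*]=0$. Up to a factor, it is the only variation that preserves $k$ and $\ell$. The corresponding variation $\chi(y)$ of $s$ is even and $\ell$-periodic, and

$$
\mathcal L\chi=U_*',\qquad s_y\chi_y-s_{yy}\chi=U_*>0,\qquad\langle\chi\rangle=I[sU_*]>0.\tag{12}
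$$

The second relation shows that $\chi/s_y$ increases from $-\infty$ to $+\infty$ on $(0,\ell/2)$. Thus $\chi$ changes sign once there, from negative to positive.

Consider $\mathcal A_0=\Pi\mathcal L$ on even $\ell$-periodic functions of zero mean. A null vector would be a variation at fixed $k$ and $\ell$, hence a multiple of $\chi$, which (12) excludes. The self-adjoint operator $\mathcal A_0$ therefore has the same number of positive eigenvalues throughout the connected set of orbits. The number is at most one, because at vanishing amplitude the eigenvalues tend to $V(1-j^2)$, $j\ge1$. It is at least one by the convexity argument of Laugesen and Pugh [9]:

$$
\mathcal Ls_{yy}=-2WV',\qquad\langle s_{yy}\mathcal Ls_{yy}\rangle=\tfrac13\langle V''s_y^4\rangle>0.\tag{13}
$$

It remains to control the nonsymmetric term in $\mathcal A$. Let a dot denote $\partial_k$ at fixed $\ell$ and $\bar s$, which is well defined because $\mathcal A_0$ is invertible. Let $X$ and $Y$ be the corresponding derivatives of $\bar h$ and $\bar T$. Then $\mathcal A_0\dot s=-\Pi h$ and $\dot\mu=\bar h+kX+Y$. Define

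$$
K:=\bar T\dot\varrho=\bar h+(\rho-1)(cX-Y)=\rho(\bar h+kX)-(\rho-1)\dot\mu.\tag{14}
$$

The operator $\mathcal A_0+\epsilon(\rho-1)(\Pi h)\gamma$ is singular exactly when $\epsilon(1-K/\bar h)=1$. If $K>0$, this does not happen for $0\le\epsilon\le1$, and $\mathcal A$ inherits the odd parity of $\mathcal A_0$. **Result III) thus follows from $K>0$.** This is immediate for $\rho=1$. We prove it in the other cases in five steps.

*(a) The form of the variation.* From now on let $U=\dot W$. It is $W_1$ plus a linear function, with $U'=\dot\mu-h$ and $I[U]=I[sU]=0$. Define

$$
U_1=W_1+\xi u,\qquad U_0=W_1-\zeta v
$$

by requiring $I[uU_1]=I[uU_0]=0$. Both $\xi$ and $\zeta$ are positive, since $I[u^2]>0$ by (10), while $I[uW_1]$ and $I[uv]$ are negative. Because $I[uU]=0$ as well,

$$
U=\vartheta U_1+(1-\vartheta)U_0,\qquad\vartheta<1.
$$

Indeed, $\vartheta\ge1$ would make $U$ positive, contradicting (11). In particular $U\le U_1$, and $U<U_0$ if $\vartheta<0$. The identity $I[U_*U]=0$ gives

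$$
\dot\mu=\frac{\langle h\chi\rangle}{\langle\chi\rangle}=\hat h-\frac{I[U_*W_1]}{\langle\chi\rangle}>\hat h.\tag{15}
$$

Let $E_\phi$ be $\phi(s)$ minus its chord on $[s_-,s_+]$. Then $X=I[E_hU]$ and $Y=I[E_TU]$, where

$$
E_h=\frac{(h-h_-)(h_+-h)}P,\qquad\frac{E_T}{E_h}=\frac{1+P/(1+h)}{(1+h_+)(1+h_-)}.\tag{16}
$$

The function $W_1/v$ increases from $0$ to $h_+-\hat h$, and $\langle uU_0/W\rangle=0$. Hence $U_0$ changes sign once, from negative to positive. For $\phi$ concave in $s$, the function $E_\phi/u$ decreases. Consequently

$$
\zeta<h_+-\hat h,\qquad I[E_\phi U_0]\ge0\quad\text{for concave }\phi.\tag{17}
$$

*(b) Bounds for $U_1$.* Since $W_1/W$ increases, integration by parts gives $\langle W_1'\psi+2W_1\psi'\rangle\le0$ for every $\psi\ge0$. Take $\psi=1$ and $\psi=h$. Using $W_1/h\ge PE_h/3$, $h^2=P(h-r-E_h)$ and $\bar h\le P$, we obtain

$$
\bar h\ge\hat h\ge\tfrac23h_+,\qquad\langle E_h\rangle\le\tfrac15(\bar h-r).\tag{18}
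$$

Now write $u^2W^{-3/2}ds=\Xi\,(h+h_-)^2(h_+-h)^{-3/2}dh$. The factor

$$
\Xi\propto(W_1/W)^{3/2}\,h\,(h-h_-)^{1/2}(h+r)^{-3/2}
$$

increases from zero. We also have

$$
\frac d{dh}\frac{(h+h_-)^3}{(h_+-h)^{1/2}}=\frac52\,\frac{(h+h_-)^2}{(h_+-h)^{3/2}}\Big(h_+-h+\frac P5\Big).
$$

Integration by parts therefore gives $I[u^2(h_+-h+P/5)]>0$. On the other hand, $W_1\le\frac23u(h_+-h)$ and $I[uU_1]=0$ give $I[u^2(h_+-h+3\xi/2)]\le0$. Thus $\xi<2P/15$.

By (6) and (16), $uE_h/W_1\le3(h-r)/(2P)$. For $k>0$, where $0<\theta<1$, it follows that

$$
kI[E_hU_1]=-\tfrac12\Big\langle\theta\Big(E_h+\frac{\xi uE_h}{W_1}\Big)\Big\rangle\ge-\tfrac15(\bar h-r).\tag{19}
$$

*(c) For $k>0$, $\dot\mu<P$.* We first show that the period decreases with energy, by a criterion of Schaaf's type [10]. The quantity $Q=3VV''-5V'^2$ is positive, because

$$
h^6Q=4k^2+(8-2T+18T^2)kT_h+2(1-T)(2+T)T_h^2.
$$

Let $f=T+kh-\mu$ vanish at $s_c$, and define $z$ by $z^2/2=\int_{s_c}^sf\,ds$ and $zf\ge0$. The orbit $|z|\le z_0$ has period $\ell=2\int_0^\pi s_z(z_0\cos\varphi)\,d\varphi$, so

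$$
\frac{d\ell}{dz_0}=2z_0\int_0^\pi s_{zzz}\sin^2\varphi\,d\varphi .
$$

With $D=3V^2-fV'$, differentiation gives

$$
s_{zzz}=\frac z{f^5}(z^2D-3f^2V),\qquad\Big(z^2-\frac{3f^2V}D\Big)'=-\frac{f^3Q}{D^2}.
$$

At any zero of $D$ we have $D'=VQ/|V'|>0$, so $\{D>0\}$ is an interval containing $s_c$. On this interval the second identity gives $s_{zzz}<0$ for $s\ne s_c$. Where $D\le0$, the same sign is immediate. Thus $I[1]<0$, and $U_*'=-(s_+-s_-)I[1]>0$.

Equations (12) and (13) now give $\langle V\chi\rangle>0$ and $\langle W|V'|\chi\rangle=0$. The functions

$$
hV=k+T_h,\qquad\frac{hW|V'|}{E_h}=\frac W{W_1}(k+\tau)\frac{P(h+r)}{3h^2}
$$

are positive and decreasing. Since $\chi$ changes sign once, from negative to positive, it follows that $\langle\chi/h\rangle>0$ and $\langle E_h\chi/h\rangle>0$. Finally, $P-h=P(E_h+r)/h$, so (15) gives $\dot\mu<P$.

*(d) Positivity of $K$ for $\rho>1$.* Let $\rho\le3$ and $0\le\vartheta<1$. By (14) it suffices to show $3(\bar h+kX)>2\dot\mu$. Both sides are affine in $\vartheta$, so we check the two endpoints. At $U_0$, (17) and (18) give $X\ge0$ and $2(\hat h+\zeta)<2h_+\le3\bar h$. At $U_1$, (18) and (19) give

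$$
3(\bar h+kX)\ge2\hat h+\tfrac4{15}P+\tfrac13r>2(\hat h+\xi).
$$

Let $\rho\le3$ and $\vartheta<0$. Applying (17) to the concave functions $h$ and $\tau(h_-)h-T$ gives $X>0$ and $\nu:=Y/X\le\tau(h_-)$. If $\nu\le c$, then $K\ge\bar h$. Otherwise, step (c) gives

$$
\bar h-K=(\dot\mu-\bar h)\frac{(\rho-1)(\nu-c)}{(\rho-1)c+\nu}<(P-\hat h)\frac{2(\nu-c)}{2c+\nu}.
$$

The right side is at most $\hat h$ exactly when $\nu r\le cP$. Since $\tau\le1$, $h\tau\le1$ and $r\le h_-$, we have $\nu r(1+h_+)\le r+h_+\le P$. Together with $c\ge1/(1+h_+)$, this proves $K>0$.

If $h_-^2\ge h_+$, then (16) gives $E_T\le E_h/(1+h_+)\le cE_h$. For any $\rho>1$, the inequality $U\le U_1$ and (19) then yield

$$
K=\bar h+(\rho-1)I[(cE_h-E_T)U]\ge\bar h+kI[E_hU_1]\ge\tfrac45\bar h.
$$

*(e) Positivity of $K$ for $\rho<1$.* Here $k<0$, and we need a substitute for step (c). By (10), $(FU)'$ is $\omega$-orthogonal to $u$ and $v$, so it has two zeros. Apply Rolle's theorem to $U+\Omega U'$, where $\Omega=F/F'$ satisfies $1+\Omega'=\frac13+\Omega R''/|R'|$. At some height,

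$$
\dot\mu-h=\frac{\Omega}{h(1+\Omega')}<\frac{|R'|}{hR''}.
$$

Let $R_1=W_1/(uv)$. Since $W'''/W_1'''=k+\tau$, the ratio rule shows that $R'/R_1'$ decreases. Hence

$$
\frac{hR''}{|R'|}\ge-\partial_h\ln|R_1'|=\frac2{h+h_+}+\frac2{h+h_-}-\frac1{h+2r}\ge\frac1{h_+}.
$$

Thus $\dot\mu<2h_+\le3\bar h$.

If $X\le0$, then (14) and (15) give $K>0$. Suppose that $X>0$, and let $\nu_+$ be the value at $h_+$ of the decreasing ratio $E_T/E_h$. Then $Y\ge\nu_+X$. For $\vartheta\ge0$, this follows because $U$ changes sign once, from negative to positive. For $\vartheta<0$, it holds separately for $U_0$ and for the negative function $U-U_0$. Consequently

$$
K\ge\bar h-|k|(1-\nu_+/c)X,\qquad(\nu_+-|k|)X\le\dot\mu-\bar h<2\bar h.
$$

It remains to check that $|k|(3-2\nu_+/c)\le\nu_+$ when $\nu_+<c$. Insert (9), (16) and $c\le1/(1+h_-)$, and put $d=h_+-h_-$. The required inequality reduces to

$$
\tfrac23(d^2-d)+\frac{2P(1+h_-)}{1+h_+}\ge0.
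$$

It holds because the last term is at least $2d/(1+d)$. This completes the proof of III).

The sign of $K$ also determines the bifurcation diagram. Fix $\ell$ and $1\le\rho\le3$, and measure the amount of sand by $H_0=\langle h^2\rangle^{1/2}$, as in Ref. [6]. *The wavy branch that leaves the straight dune is subcritical, has no fold in $H_0$, and ends with $h_-\to0$.*

For a straight dune, a mode of wavenumber $\kappa$ satisfies

$$
(\rho\lambda+\kappa^2-V)(\lambda+\kappa^2)+(\rho-1)T_h\lambda=0.
$$

The straight dune is therefore stable above the unique height at which $V=(2\pi/\ell)^2$.

Use the midpoint and half-width of $[s_-,s_+]$ as coordinates. At zero amplitude, $\ell=2\pi/\sqrt V$ has positive derivative in the midpoint, at fixed $k$ or at fixed $\rho$. Hence a single branch leaves the straight dune. The Jacobians of $(\ell,\bar s)$ at fixed $\rho$ and at fixed $k$ differ by the factor $K/(\bar T\,\partial_k\varrho|_{h_\pm})>0$. At fixed $k$, (12) shows that the Jacobian is nonzero and that $\bar s$ increases with amplitude. Thus $H_0$ increases initially and has no critical point along the branch.

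The branch can therefore neither close nor return to zero amplitude. Moreover, $V\le\rho/h$ gives $R\le\rho R_1\le4\rho/(3h_+)$. Since $\ell=2\int(2R)^{-1/2}d\omega$, the height $h_+$ stays bounded. The only possible end is $h_-\to0$, where the ridge becomes a chain of barchans.

*The constant 3 is optimal for the inequality $K>0$.* Fix $\rho>1$ and first let $h_-\to0$. The term $U-U_1=-(1-\vartheta)(\xi u+\zeta v)$ makes positive contributions $X_2$ and $Y_2$ to $X$ and $Y$. They stay bounded by step (c), whereas $\langle E_hv/W\rangle$ diverges at the trough, where $E_T/E_h\to1$. Since $\xi$ and $\zeta$ have positive limits, $\vartheta\to1$ and $Y_2/X_2\to1$.

Now let $h_+\to\infty$, so that $k\asymp1/h_+$. By (16), $I[E_TU_1]=O(h_+)$, and step (c) gives $X_2=O(h_+)$. Thus $kX_2=O(1)$ is negligible. The explicit form $W_T=E_h-E_{\ln(1+h)}$ shows that $\theta\to1$, smoothly on compact subsets of $0<h/h_+\le1$. The estimates of step (b) become equalities at leading order, and

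$$
\frac{K}{h_+}\to\frac8{15}\rho-\frac45(\rho-1)=\frac4{15}(3-\rho).
$$

For every $\rho>3$, therefore, $K$ changes sign on the family of wavy dunes. Some member then has a neutral mode that is not a translation.

Finally, we prove IV). Suppose that a sequence of counterexamples exists with $N\to\infty$. By (1), the fluxes $m^u_{i,i+1}(a_{i+1}-a_i)/\Delta w$ have increments $O(\Delta w)$. Periodicity prevents them from having one strict sign, so they are bounded. The same holds for $b$. Since the overlaps are at least $\varepsilon$, neighbouring positions and heights differ by $O(\Delta w)$, and $m^{u,d}_{i,i+1}=h_i+O(\Delta w)$. After a translation, the Arzelà–Ascoli theorem gives a subsequence on which profiles and fluxes converge uniformly. The limit is a wavy dune of (2), and by III) it has an eigenvalue $\lambda_0>0$.

Write the lattice eigenvalue problem as a recurrence for $\alpha_i$, $\beta_i$ and the two perturbed fluxes, treating $\langle T_h\eta\rangle$ as a fifth unknown. For either sign of the derivative of $|x_{i+1}-x_i|$, its contribution changes the coefficients of the flux relations by $O(\Delta w)$. The recurrence is thus a consistent one-step scheme for the linearization of (2), and it converges locally uniformly in $\lambda$.

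The four periodicity conditions and the definition of the mean give a $5\times5$ determinant whose zeros are the eigenvalues. Its limit is a nonzero entire function that vanishes at $\lambda_0$. Hurwitz's theorem gives lattice eigenvalues tending to $\lambda_0$, a contradiction.

In summary, the wavy dunes and barchans of the continuum DS model form one explicitly characterized family, and for $D_d\le3D_u$ no wavy member is stable in a field of any width. This range contains the values $D_d=0.1$ and $D_u=0.06,\,0.1$ used for the phase portraits of Ref. [6]. For $1\le\rho\le3$, an unstable subcritical branch joining the straight dune to a barchan chain replaces the pitchfork–Hopf sequence of the two-section model. Result IV) gives no explicit threshold for $N$, so it does not contradict the simulations at $\Delta w=1$ [5,7]. It shows that stable wavy states of bounded height must flatten or lose overlap as the spacing is refined. One case of steady wavy dunes remains undecided: $\rho>3$ together with $h_-^2<h_+$ and an odd $n$ too small for II). The stability of barchans, and oscillating or laterally drifting ridges, have not been treated.

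---

[1] R. Cooke, A. Warren and A. Goudie, *Desert Geomorphology* (UCL Press, 1993).

[2] E. Reffet, S. Courrech du Pont, P. Hersen and S. Douady, Geology **38**, 491 (2010).

[3] E. J. R. Parteli, J. S. Andrade Jr. and H. J. Herrmann, Phys. Rev. Lett. **107**, 188001 (2011).

[4] H. P. M. Melo, E. J. R. Parteli, J. S. Andrade Jr. and H. J. Herrmann, *Linear stability analysis of transverse dunes*, arXiv:1202.2842.

[5] H. Niiya, A. Awazu and H. Nishimori, J. Phys. Soc. Jpn. **79**, 063002 (2010).

[6] H. Niiya, A. Awazu and H. Nishimori, Phys. Rev. Lett. **108**, 158001 (2012); arXiv:1110.4748.

[7] H. Niiya, A. Awazu and H. Nishimori, *Stability of transverse dunes against perturbations; a theoretical study using dune skeleton model*, arXiv:1201.0864.

[8] L. Guignier, H. Niiya, H. Nishimori, D. Lague and A. Valance, *Sand dunes as migrating strings*, Phys. Rev. E **87**, 052206 (2013).

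[9] R. S. Laugesen and M. C. Pugh, Arch. Ration. Mech. Anal. **154**, 3 (2000).

[10] R. Schaaf, J. Reine Angew. Math. **363**, 96 (1985).
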